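# Exact thresholds for noisy group testing from the sparse to the linear regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintze, Krieg, Scheftelowitsch and Zhu determined how many noisy group tests are needed for exact recovery when a constant fraction of the items is defective. We extend both of their thresholds to $k=n^{\theta+o(1)}$ defectives. We determine the adaptive threshold for every $\theta\in[0,1]$, improving the known upper and lower bounds. We determine the non-adaptive threshold over all test designs for every $\theta\in(0,1]$, answering a question of Chen and Scarlett and of Coja-Oghlan et al. In the linear regime we also find the exact two-stage threshold, which shows that three stages are necessary to reach the adaptive optimum.

## 1. Introduction

### 1.1 Model

There are $n$ items and an unknown set $S\subseteq[n]$ of defectives. A test on a pool $A\subseteq[n]$ returns a bit with law $P_1$ if $A$ meets $S$, and with law $P_0$ otherwise. The noise is independent across tests. Write $p_{x1}=P_x(1)$. As in [1], the channel is fixed and $0<p_{01}<p_{11}<1$.

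Under the *uniform prior*, $S$ is a uniformly random $k$-set. Under the *i.i.d. prior*, each item is defective independently with probability $k/n$. Throughout,
$$k\to\infty,\qquad \frac{\log k}{\log n}\to\theta\in[0,1],\qquad \frac kn\to\alpha\in[0,1).$$
Logarithms are natural, and "whp" means with probability $1-o(1)$. A scheme *succeeds* if its output $\hat S$ equals $S$.

We call $c^*$ the **threshold** for a class of schemes if both of the following hold.

- For $c<c^*$, all schemes in the class with at most $ck\log n$ tests succeed with probability $o(1)$.
- For $c>c^*$ and $\varepsilon>0$, some scheme in the class with at most $ck\log n$ tests and polynomial-time decoding succeeds with probability at least $1-\varepsilon$ for all large $n$.

Define
$$\ell(y)=\log\frac{P_1(y)}{P_0(y)},\qquad D=\mathbb E_{P_1}\ell,\qquad \phi(s)=\mathbb E_{P_1}e^{-s\ell},\qquad \beta=-\min_{0\le s\le1}\log\phi(s).$$
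The function $\log\phi$ is convex, vanishes at $0$ and $1$, and is negative in between. Its slope at $0$ is $-D$, so $\beta<D$.

Let $I(p)$ be the mutual information of the channel with a Bernoulli$(p)$ input, and let $C=I(p^*)$ be its maximum. We write $\mathrm{kl}(a\|b)$ for the binary relative entropy.

### 1.2 Best previous results

**Linear regime.** For the i.i.d. prior with constant density $\alpha>0$, Hintze, Krieg, Scheftelowitsch and Zhu [1] proved that the adaptive threshold is $1/D$, and attained it in three stages. They also proved that the non-adaptive threshold is
$$\Big[\max_{\Gamma\in\mathbb N}\ -\alpha\Gamma\log\big(1-(1-\alpha)^{\Gamma-1}(1-e^{-\beta})\big)\Big]^{-1}.\tag{1}$$

**Adaptive testing, $0<\theta<1$.** The capacity lower bound is $(1-\theta)/C$ [2, 9]. For symmetric noise, Scarlett [3, 4] and Teo and Scarlett [5] achieved
$$\frac{1-\theta}{C}+\frac{\theta}{D}.\tag{2}$$
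A slight refinement using exhaustive search appears in [3]. That paper also proves the lower bound $\theta/\log(p_{11}/p_{01})$, for symmetric noise and for schemes that must handle both $k$ and $k-1$ defectives. Closing the gap is posed as a problem in [6, §5.2].

**Non-adaptive testing, $0<\theta<1$.** For symmetric noise, Chen and Scarlett [7] found the thresholds of two particular random designs. For general noise, Coja-Oghlan et al. [8] gave an efficient scheme attaining a constant $c_{\rm cc}(\theta)$, recalled in §5.4. They also showed that the random constant-column design cannot do better. Both papers leave open a matching lower bound for arbitrary designs.

### 1.3 New results

All three theorems hold under both priors.

**Theorem 1 (adaptive).** For every $\theta\in[0,1]$, the adaptive threshold is
$$c_{\rm ad}(\theta)=\inf_{0<p<1}\max\Big\{\frac{1-\theta}{I(p)},\ \frac1{pD}\Big\}.$$
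Four stages suffice, and three suffice if $\theta=1$.

At $\theta=1$ this is the value $1/D$ of [1]. The theorem shows that capacity is achievable exactly when $\theta\le 1-C/(p^*D)$. For symmetric noise $0.11$ this boundary is about $0.575$. For that channel at $\theta=1/2$, the threshold is about $1.44$, whereas (2) gives about $1.75$.

For $\theta>0$ and $q\in(0,1]$, put
$$F(q,s)=-\log\big(1-q+q\phi(s)\big),\qquad u(s)=\theta+s(1-\theta),$$
$$M(q)=\max_{0\le s\le1}\frac{F(q,s)}{u(s)},\qquad R(q)=M(q)\log\frac1q .$$

**Theorem 2 (non-adaptive, all designs).** If $\theta\in(0,1]$ and $\alpha=0$, the non-adaptive threshold is
$$c_{\rm na}(\theta)=\inf_{0<q<1}\max\Big\{\frac{1-\theta}{I(1-q)},\ \frac1{R(q)}\Big\}.$$
For $\theta<1$ we have $c_{\rm na}(\theta)=c_{\rm cc}(\theta)$, so the scheme of [8] is optimal among all non-adaptive schemes.

The main new content of Theorem 2 is the lower bound. The upper bound is deduced from [8, Theorem 1.3], which is the only non-textbook result that our proofs use. The value $c_{\rm na}(1)$ is the limit of (1) as $\alpha\to0$.

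Let $\gamma(\alpha)=\max_{\Gamma\in\mathbb N}\Gamma\alpha(1-\alpha)^{\Gamma-1}$. The maximum is attained at $\Gamma=\lfloor1/\alpha\rfloor$, and setting $\gamma(0)=1/e$ makes $\gamma$ continuous on $[0,1)$.

**Theorem 3 (two stages).** If $\theta=1$, and in particular in the linear regime, the two-stage threshold is
$$c_2=\frac1{\max\{\beta,\ \gamma(\alpha)D\}}.$$

Since $\beta<D$ and $\gamma(\alpha)<1$, we have $c_2>1/D$. So the three stages used in [1] are necessary. For $\alpha=0.1$ and symmetric noise $0.11$, the thresholds for one, two, and at least three stages are about $6.33$, $1.58$ and $0.61$.

### 1.4 Conventions

We prove lower bounds for the uniform prior. They transfer to the i.i.d. prior by revealing $|S|$, which is $(1+o(1))k$ whp. In lower bounds we may fix a scheme's internal randomness and pad it with empty pools.

We prove upper bounds for every fixed $S$ with $\big||S|-k\big|\le k^{2/3}$, using schemes that do not know $|S|$. This covers both priors. A scheme that respects its budget only whp is stopped when the budget runs out.

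## 2. Two bounds for arbitrary schemes

Let $A_t$ and $Y_t$ be the pools and outcomes of an adaptive scheme. Let $N$ be the number of pools that meet $S$. For $i\in S$ put
$$L_i=\sum_{t:\ A_t\cap S=\{i\}}\ell(Y_t).$$
The idea of comparing $S$ with $S\setminus\{i\}$ appears in [3, 1]. The following form works even when $k$ is known exactly.

**Lemma 1.** Every scheme satisfies
$$\mathbb E\Big[\mathbf 1\{\hat S=S\}\sum_{i\in S}e^{-L_i}\Big]\le\frac{k}{n-k+1}.$$

*Proof.* The outcome sequence $y$ determines the pools and the output. For a set $T$ of any size, let $\mathbb P_T(y)$ be the probability of $y$ when $T$ is the defective set. Then $\mathbb P_S(y)e^{-L_i}=\mathbb P_{S\setminus\{i\}}(y)$. So the expectation equals
$$\binom nk^{-1}\sum_{|T|=k-1}\sum_y\mathbb P_T(y)\,\#\{i\notin T:\hat S(y)=T\cup\{i\}\}\le\binom nk^{-1}\binom n{k-1}.\qquad\square$$

Put $\lambda=\log(n/k)$ and
$$Z=\sum_{i\in S}\min\{1,e^{\lambda-L_i}\}.$$
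Lemma 1 gives $\mathbb E[\mathbf 1\{\hat S=S\}Z]=O(1)$. By Markov's inequality,
$$Z\to\infty\text{ in probability}\quad\Longrightarrow\quad\mathbb P(\hat S=S)\to0.\tag{3}$$

The next lemma is the usual strong converse (cf. [9]), refined to keep track of $N$.

**Lemma 2.** Suppose a scheme uses exactly $m=\lfloor ck\log n\rfloor$ tests. Then whp either it fails or $cI(N/m)\ge1-\theta-o(1)$.

*Proof.* Let $X_t=\mathbf 1\{A_t\cap S\ne\emptyset\}$. For $0\le j\le m$ put
$$Q_j=\tfrac jmP_1+\big(1-\tfrac jm\big)P_0,\qquad J_j=\sum_t\log\frac{P_{X_t}(Y_t)}{Q_j(Y_t)}.$$
Each outcome sequence is decoded to a single set, so $\mathbb E[\mathbf 1\{\hat S=S\}e^{-J_j}]\le\binom nk^{-1}$. Hence the probability that the scheme succeeds and $J_j<\log\binom nk-m^{2/3}$ is at most $e^{-m^{2/3}}$.

Given $S$, the quantity
$$J_j-N\,\mathrm{KL}(P_1\|Q_j)-(m-N)\,\mathrm{KL}(P_0\|Q_j)$$
is a sum of $m$ martingale differences, bounded uniformly in $j$. By Azuma's inequality it exceeds $m^{2/3}$ with probability $e^{-\Omega(m^{1/3})}$.

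Take a union bound over $j$ and then set $j=N$. Whp, success implies
$$mI(N/m)\ge\log\binom nk-2m^{2/3}\ge k\lambda-o(m).\qquad\square$$

## 3. Proof of Theorem 1

### 3.1 Lower bound

Suppose that schemes with $m=\lfloor ck\log n\rfloor$ tests succeed with probability bounded away from zero along a subsequence.

Let $\bar L=\frac1k\sum_{i\in S}L_i$. Lemma 1 and Jensen's inequality give $\mathbb E[\mathbf 1\{\hat S=S\}e^{-\bar L}]\le1/(n-k+1)$. So whp success implies $\bar L\ge(1-o(1))\log n$. On the other hand, Azuma's inequality gives, whp,
$$k\bar L=\sum_t\mathbf 1\{|A_t\cap S|=1\}\,\ell(Y_t)\le DN+m^{2/3}.$$

For each large $n$ in the subsequence, some successful outcome therefore satisfies these two bounds and the bound of Lemma 2. Let $p\in[0,1]$ be a limit point of the corresponding values of $N/m$. Then
$$cI(p)\ge1-\theta,\qquad cpD\ge1.$$
If $\theta<1$, this forces $0<p<1$ and hence $c\ge c_{\rm ad}(\theta)$. If $\theta=1$, it gives $c\ge1/D=c_{\rm ad}(1)$.

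### 3.2 A subroutine

The following is the noisy COMP method of [10].

**Lemma 3.** Let $K\ge1$ and $0<\delta<1/2$. There is a non-adaptive procedure with $O(K\log(1/\delta))$ tests that, on any set of items containing at most $K$ defectives, mislabels each item with probability at most $\delta$.

*Proof.* Use $m$ pools, and put each item in each pool independently with probability $1/(2K)$. A pool containing $i$ returns $1$ with probability $p_{11}$ if $i$ is defective, and with probability at most $(p_{11}+p_{01})/2$ otherwise.

Label $i$ by the sign of
$$\sum_t\mathbf 1\{i\in A_t\}\Big(Y_t-\frac{3p_{11}+p_{01}}4\Big).$$
The summands are independent, are bounded by $1$, and have second moment at most $1/(2K)$. Their mean has the correct sign and absolute value at least $(p_{11}-p_{01})/(8K)$. By Bernstein's inequality the error probability is $e^{-\Omega(m/K)}$. $\square$

We use the lemma in two recurring ways.

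- **Clean-up.** Take $K=\lceil\xi k\rceil$ and $\delta=n^{-2}$. On a set containing $o(k)$ defectives, all labels are correct whp. The cost is $O(\xi k\log n)$ for an arbitrarily small constant $\xi>0$, so it does not affect thresholds.
- **Screening, when $\theta=1$.** Take $K=2k$ and $\delta=k/(n\log n)$. With $o(k\log n)$ tests this gives a set $S'$ with $|S'\triangle S|=o(k)$ whp.

### 3.3 Upper bound

Let $c>c_{\rm ad}(\theta)$ and $T=\lceil c\log n\rceil$. First suppose $\theta<1$. Choose $p\in(0,1)$ and $\eta>0$ with
$$cI(p)>1-\theta+\eta,\qquad cpD>1+\eta,$$
and put $Q=pP_1+(1-p)P_0$.

We use random bins and a channel code inside each bin, following [11, 4]. The saving over (2) arises because the tests that locate a defective also certify that its bin contains one. This resembles the protection of a special message in channel coding [12].

1. Throw the items independently and uniformly into $\lceil k\log n\rceil$ bins. Apply Lemma 3 with the bins as items, $K=2k$ and $\delta=(\log n)^{-2}$. Flag the bins labelled defective.
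2. In each flagged bin perform $T$ tests. Item $i$ of the bin joins test $t$ if $x_{it}=1$, where the $x_{it}$ are independent Bernoulli$(p)$ variables. Say that $i$ *passes* if
$$U_i:=\sum_t\log\frac{P_{x_{it}}(Y_t)}{Q(Y_t)}>(1-\theta+\eta)\log n\quad\text{and}\quad V_i:=\sum_tx_{it}\,\ell(Y_t)>(1+\eta)\log n.$$
If exactly one item of the bin passes, call it a *leader*.
3. Run clean-up on all non-leaders.
4. Run clean-up on the leaders that share a bin with a defective found in stage 3. Declare all other leaders defective.

*Number of tests.* Stage 1 uses $O(k\log\log n)$ tests and flags at most $(1+o(1))k$ bins whp. So stage 2 uses at most $(c+o(1))k\log n$ tests whp.

*Whp every leader lies in a bin containing a defective.* If the bin of $i$ is flagged and contains no defective, then $\mathbb Ee^{V_i}=1$. So $i$ passes with probability at most $n^{-1-\eta}$. Take a union bound over $i$.

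*Whp all but $o(k)$ defectives are leaders.* Fix $j\in S$. Whp it is the only defective in its bin and that bin is flagged. In that case $U_j$ and $V_j$ have means $TI(p)$ and $TpD$ and variances $O(T)$, so $j$ passes whp.

For a non-defective $i$ in that bin, the variables $x_{it}$ are independent of the outcomes, so $\mathbb Ee^{U_i}=1$. The expected number of other items in the bin is at most $n/k$. So the probability that one of these non-defectives passes is at most $(n/k)\,n^{-(1-\theta+\eta)}=o(1)$. Thus $j$ is a leader whp, and Markov's inequality gives the claim.

It follows that stage 3 is correct whp and finds $o(k)$ defectives. Stage 4 then treats $o(k)$ leaders and is also correct whp. Every remaining leader lies in a bin that contains a defective but no defective non-leader, so it is itself defective.

If $\theta=1$, choose $\eta>0$ with $cD>1+\eta$ and proceed essentially as in [1]. Screen, then test each item of $S'$ individually $T$ times. Accept an item if its sum of $\ell(Y_t)$ exceeds $(1+\eta)\log n$. By the estimates above, whp no non-defective is accepted and all but $o(k)$ defectives are. A third stage cleans up the items not accepted. $\square$

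## 4. Tools for one and two stages

In this section $\theta>0$.

### 4.1 Reduction to bounded designs

Put $w=(\log n)^{1/4}$ and $\Delta=(\log n)^{4/3}$. Call a family of pools *bounded* if every pool has size $O(wn/k)$ and every item lies in $O(\Delta)$ pools. Related reductions appear in [13, 1].

**Lemma 4.** It suffices to prove the lower bounds of Theorems 2 and 3 for schemes whose first stage is bounded.

*Proof.* Take a scheme with $m=O(k\log n)$ tests whose success probability is bounded away from zero. Call a first-stage pool *large* if its size exceeds $wn/k$. Let $H$ be the set of items lying in more than $\Delta$ first-stage pools that are not large. Then $|H|\le mwn/(k\Delta)=o(n)$.

Reveal a uniformly random subset $S_1\subseteq S$ of size $\lceil k/\sqrt w\rceil$. Let $H'$ be the union of the large pools that miss $S_1$. The set $S_1$ is uniform among subsets of $[n]$ of its size, so
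$$\mathbb E|H'|\le m\max_{x\ge wn/k}xe^{-xk/(n\sqrt w)}=m\,\frac{wn}k\,e^{-\sqrt w}=o(n).$$

Now also reveal the status of every item in $H\cup H'$, and let $U=[n]\setminus(S_1\cup H\cup H')$. Given the revealed data, $S\cap U$ is a uniform subset of $U$ of known size. By Markov's inequality, whp $|U|\sim n$ and $|S\cap U|\sim k$. Fix revealed data with these properties for which the conditional success probability is still bounded away from zero.

We obtain a scheme on $U$ as follows. If a pool contains a revealed defective or misses $U$, simulate its outcome. Otherwise, test its intersection with $U$. Every large pool is simulated, so the new first stage is bounded. The limits $\theta$ and $\alpha$ are unchanged, and $k\log n$ changes by a factor $1+o(1)$. $\square$

Let $S_0$ contain each item independently with probability $\rho=(k-k^{2/3})/n$. By taking initial segments of one random ordering, we can couple $S_0$ and $S$ so that whp
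$$S_0\subseteq S,\qquad|S\setminus S_0|\le2k^{2/3}.\tag{4}$$
For any function $f$, the Efron–Stein inequality gives
$$\operatorname{Var}f(S_0)\le\mathbb E\sum_{j\in S_0}\big(f(S_0)-f(S_0\setminus\{j\})\big)^2.\tag{5}$$

For a bounded family, let $N_r(S)$ count the pools with exactly $r$ members of $S$. Changing one item changes $N_r$ by $O(\Delta)$. So (4), (5) and Chebyshev's inequality show that, for fixed $r$, whp
$$N_r(S)=\mathbb EN_r(S_0)+o(k).\tag{6}$$

### 4.2 Overlapping pools cannot help

For an integer $g\ge0$ and independent $Y_1,\dots,Y_g$ with law $P_1$, put
$$\pi(g)=\mathbb E\min\big\{1,\ e^{\lambda-\ell(Y_1)-\dots-\ell(Y_g)}\big\}.$$
Since $\mathbb E_{P_1}e^{-\ell}=1$, Jensen's inequality shows that $\pi$ is non-increasing.

Earlier lower bounds [15, 13, 1] use the Harris (FKG) inequality to bound the expectation of a product over pools. The function $\pi$ has no such product form. We therefore apply the inequality twice, once between blocks of pools and once within them.

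**Lemma 5.** Let $E_1,\dots,E_d$ be decreasing events in $S_0$, with probabilities $q_1,\dots,q_d$. Let $G$ be the number of them that occur. Then
$$\log\mathbb E\pi(G)\ge\min_{0\le s\le1}\Big\{s\lambda-\sum_{t=1}^dF(q_t,s)\Big\}-O\big(d^{2/3}\log(d+2)\big),$$
where the implied constant depends only on the channel.

*Proof.* The case $d=0$ is trivial. Otherwise split the events into $r=O(d^{2/3})$ blocks, each of size at most $b=\lceil d^{1/3}\rceil$. Let $G_j$ count the events that occur in block $j$. Let $G_1',\dots,G_r'$ be independent, with $G_j'$ distributed as $G_j$, and let $G'$ be their sum.

*Step 1: decoupling the blocks.* The events $\{G_j\le g_j\}$ are increasing. For every $(g_1,\dots,g_r)$, Harris's inequality and the monotonicity of $\pi$ give
$$\pi\Big(\sum_jg_j\Big)\prod_j\mathbb P(G_j=g_j)\le\pi\Big(\sum_jg_j\Big)\,\mathbb P(G_j\le g_j\text{ for all }j)\le\mathbb E\pi(G).$$
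Summing over all such vectors gives
$$\mathbb E\pi(G')\le(b+1)^r\,\mathbb E\pi(G).\tag{7}$$

*Step 2: the generating function.* Write $\mathbb E\pi(G')=\mathbb E\min\{1,e^X\}$. Here $X=\lambda-\sum_jX_j$, and $X_j$ is a sum of $G_j'$ fresh copies of $\ell(Y)$ with $Y\sim P_1$. The $X_j$ are independent and $|X_j|=O(b)$.

For $s\in[0,1]$ we have $\phi(s)\le1$, so each $\phi(s)^{\mathbf 1_{E_t}}$ is increasing. Harris's inequality within each block gives
$$\Lambda(s):=\log\mathbb Ee^{sX}=s\lambda+\sum_j\log\mathbb E\phi(s)^{G_j}\ge s\lambda-\sum_tF(q_t,s).\tag{8}$$

*Step 3: tilting, as in [14].* Let $s$ minimize $\Lambda$ on $[0,1]$. Let $\mathbb E_s$ be expectation under the law with density $e^{sX-\Lambda(s)}$, and put $\mu=\mathbb E_sX=\Lambda'(s)$.

We have $\mu=0$ if $0<s<1$, $\mu\ge0$ if $s=0$, and $\mu\le0$ if $s=1$. In each case $\min\{-sX,(1-s)X\}\ge-|X-\mu|$. By Jensen's inequality,
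$$\mathbb E\min\{1,e^X\}=e^{\Lambda(s)}\,\mathbb E_se^{\min\{-sX,(1-s)X\}}\ge\exp\Big(\Lambda(s)-\sqrt{\operatorname{Var}_sX}\Big).$$
The $X_j$ remain independent under the tilted law, so $\operatorname{Var}_sX=O(rb^2)=O(d^{4/3})$. Combining this with (7) and (8) proves the lemma. $\square$

## 5. Proof of Theorem 2

In this section $\theta>0$ and $\alpha=0$. For a pool $A_t$ put $q_t=(1-\rho)^{|A_t|}$. We will use the Gibbs variational formula
$$F(q,s)=\min_{0\le y\le1}\big\{\mathrm{kl}(y\|q)-y\log\phi(s)\big\},\tag{9}$$
whose minimizer is $y=q\phi(s)/(1-q+q\phi(s))$. Taking $y=q$ shows that $F(q,s)\le\beta q$. So $R$ extends continuously to $[0,1]$, with $R(0)=R(1)=0$.

### 5.1 A necessary condition on the pool sizes

**Lemma 6.** Fix $\delta\in(0,1)$. If a bounded non-adaptive design satisfies $\sum_tR(q_t)\le(1-\delta)k\log n$, then every decoder succeeds with probability $o(1)$.

*Proof.* Let $G_i(S_0)$ count the pools that contain $i$ and no other member of $S_0$. Put
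$$W=\sum_{i\in S_0}\pi\big(G_i(S_0)\big).$$

*Mean of $W$.* A pool $A_t\ni i$ is counted in $G_i(S_0)$ with probability $q_t'=q_t/(1-\rho)$. The function $f(x)=-\log(1-x)$ satisfies $f(x)\ge x$ and $f'(x)\le e^\beta$ on $[0,1-e^{-\beta}]$. Hence $M(q_t')\le(1+O(\rho))M(q_t)$. Also $\rho|A_t|\le\log(1/q_t)$. Therefore
$$\sum_{i=1}^n\ \sum_{t:\,i\in A_t}M(q_t')\le\frac{1+o(1)}\rho\sum_tR(q_t)\le(1-\delta+o(1))\,n\log n.$$

It follows that at least $\delta n/3$ items $i$ satisfy $\sum_{t:\,i\in A_t}M(q_t')\le(1-\delta/2)\log n$. For each such $i$, uniformly in $s\in[0,1]$,
$$s\lambda-\sum_{t:\,i\in A_t}F(q_t',s)\ge s\lambda-(1-\delta/2)\,u(s)\log n\ge-(1-\delta/2+o(1))\log k.$$
Since $\Delta^{2/3}\log\Delta=o(\log k)$, Lemma 5 gives $\mathbb E\pi(G_i(S_0))\ge k^{-1+\delta/2-o(1)}$. The variable $G_i(S_0)$ is independent of the event $\{i\in S_0\}$, so
$$\mathbb EW\ge k^{\delta/2-o(1)}.$$

*Variance of $W$.* Let $B_j$ consist of $j$ and all items that share a pool with $j$, and let $K=\max_j|B_j\cap S_0|$. We have $\rho|B_j|=O(\Delta w)=o(\log^2n)$. So Chernoff's bound gives $\mathbb P(K>\log^2n)\le n2^{-\log^2n}$.

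Deleting $j$ from $S_0$ removes its own term from $W$. It can only decrease the other terms, and it affects only terms indexed by $B_j$. Thus for $j\in S_0$,
$$0\le W(S_0)-W(S_0\setminus\{j\})\le\sum_{i\in B_j\cap S_0}\pi\big(G_i(S_0)\big)\le K.$$
Since $i\in B_j$ if and only if $j\in B_i$, these differences sum to at most $KW$. Using (5) and $K,W\le n$, we get
$$\operatorname{Var}W\le\mathbb E[K^2W]\le(\log n)^4\,\mathbb EW+o(1).$$
By Chebyshev's inequality, $W\to\infty$ in probability.

*Conclusion.* Given $S$, the variables $L_i$ with $i\in S$ depend on disjoint sets of tests. So $Z$ is a sum of independent $[0,1]$-valued variables, with conditional mean $\sum_{i\in S}\pi(G_i(S))$. If $S_0\subseteq S$, then $G_i(S)\le G_i(S_0)$, and this mean is at least $W$. The conditional variance is at most the conditional mean. Hence $Z\to\infty$ in probability, and (3) applies. $\square$

### 5.2 Mixing pool sizes cannot help

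**Lemma 7.** $R$ is concave on $[0,1]$.

*Proof.* We may assume $\theta<1$, since the case $\theta=1$ is a pointwise limit. It suffices to find, for each $q_0\in(0,1)$, a concave function on $(0,1)$ that dominates $R$ and equals it at $q_0$.

*Step 1: the majorant.* Let $s_0\in(0,1)$ attain $M(q_0)$. Then $M(q_0)u(s)$ is the tangent line to $F(q_0,\cdot)$ at $s_0$.

Since $u$ is affine and non-constant, we can write the tangent line to the concave function $-\log\phi$ at $s_0$ as $bu(s)-a$. By (9), for all $q$, $y$ and $s$,
$$F(q,s)\le\mathrm{kl}(y\|q)-ay+by\,u(s).\tag{10}$$
Let $y_0\in(0,q_0)$ be the minimizer in (9) at $(q_0,s_0)$. For $(q,y)=(q_0,y_0)$, equality holds in (10) at $s_0$. So the right side is also the tangent line to $F(q_0,\cdot)$ at $s_0$. Comparing coefficients,
$$\mathrm{kl}(y_0\|q_0)=ay_0,\qquad by_0=M(q_0).$$
In particular $a,b>0$.

For $q\in(0,1)$, let $y(q)$ be the unique root in $(0,q)$ of $\mathrm{kl}(y\|q)=ay$. By (10), $M(q)\le by(q)$, with equality at $q_0$. It remains to prove that $y(q)\log(1/q)$ is concave.

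*Step 2: the second derivative.* Put
$$\tau=\log\frac{1-y}{1-q}>0,\qquad v=\frac{e^\tau-1}\tau,\qquad\dot v=\frac{dv}{d\tau}.$$
At the root, the partial derivatives of $\mathrm{kl}(y\|q)-ay$ with respect to $y$ and $q$ are $-\tau/y$ and $(e^\tau-1)/q$. Implicit differentiation gives
$$qy'=vy,\qquad q\tau'=v-1+\frac{1-ve^{-\tau}}{1-q}.\tag{11}$$
From (11) alone we obtain $\big(y\log\frac1q\big)'=\frac yq\big(v\log\frac1q-1\big)$, and then
$$\Big(y\log\frac1q\Big)''=\frac y{q^2}\,\Phi(q,\tau),\tag{12}$$
where
$$\Phi(q,\tau)=(v+\dot v)(v-1)\log\frac1q+\dot v\,(1-ve^{-\tau})\frac{\log(1/q)}{1-q}-2v+1.$$

We have $v\ge1$, $\dot v>0$ and $ve^{-\tau}\le1$. Both $\log(1/q)$ and $\log(1/q)/(1-q)$ decrease in $q$. Hence $\Phi(q,\tau)$ decreases in $q$ for fixed $\tau$. Since $y>0$, we have $q>z:=1-e^{-\tau}$, and so $\Phi(q,\tau)\le\Phi(z,\tau)$.

*Step 3: the extreme case.* The pair of functions $y(z)=\tau(z)=-\log(1-z)$ also solves (11), with $z$ in place of $q$. So (12) applies to this pair and gives
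$$\frac\tau{z^2}\,\Phi(z,\tau)=\big(\log z\,\log(1-z)\big)''=\frac{-\log(1-z)}{z^2}+\frac{-\log z}{(1-z)^2}-\frac2{z(1-z)}.$$
This is at most $0$, because $-\log(1-z)\le z/(1-z)$ and $-\log z\le(1-z)/z$. $\square$

### 5.3 Lower bound

Suppose that bounded designs with $m=\lfloor ck\log n\rfloor$ pools succeed with probability bounded away from zero along a subsequence. Pass to a further subsequence on which $\bar q=\frac1m\sum_tq_t$ converges to some $q\in[0,1]$.

By (6) with $r=0$, we have $N/m\to1-q$ in probability. Lemma 2 then gives
$$cI(1-q)\ge1-\theta.$$
By Lemma 7, $\sum_tR(q_t)\le mR(\bar q)$. Lemma 6 then gives
$$cR(q)\ge1.$$
Hence $0<q<1$ and $c\ge c_{\rm na}(\theta)$. Lemma 4 extends this to all designs.

### 5.4 Upper bound

We first state the result of [8], in units of $k\log n$. Let $0<\theta<1$. For $c>0$, $q\in(0,1)$ and $x\in\{0,1\}$, put
$$\kappa=c\log\frac1q,\qquad\mathcal Y=\{y\in[0,1]:\kappa\,\mathrm{kl}(y\|q)<\theta\},$$
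$$H_x(y,z)=\kappa\big(\mathrm{kl}(y\|q)+y\,\mathrm{kl}(z\|p_{x1})\big).$$
Let $c_0(q)$ be the infimum of those $c$ for which $H_1(y,p_{01})\ge\theta$ for all $y\in\mathcal Y$. For $c>c_0(q)$ and $y\in\mathcal Y$, let $z(y)\in[p_{01},p_{11}]$ solve $H_1(y,z)=\theta$. Let $c_1(q)$ be the infimum of those $c>c_0(q)$ for which $H_0(y,z(y))\ge1$ for all $y\in\mathcal Y$. Finally, set
$$c_{\rm cc}(\theta)=\inf_{0<q<1}\max\Big\{\frac{1-\theta}{I(1-q)},\ c_1(q)\Big\}.$$

> **Theorem ([8, Theorem 1.3]).** Let $0<\theta<1$ and $\varepsilon>0$, and take the uniform prior with $k=\lceil n^\theta\rceil$. For large $n$ there is a randomized non-adaptive design with at most $(1+\varepsilon)c_{\rm cc}(\theta)k\log n$ tests and a polynomial-time decoder that succeeds with probability greater than $1-\varepsilon$.

**The two constants agree.** Let $c>1/R(q)$. Then some $s\in(0,1)$ satisfies $\kappa F(q,s)>u(s)$. Jensen's inequality gives
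$$(1-s)\,\mathrm{kl}(z\|p_{11})+s\,\mathrm{kl}(z\|p_{01})\ge-\log\phi(s).$$
Together with (9), this shows that for all $y$ and $z$,
$$(1-s)H_1(y,z)+sH_0(y,z)\ge\kappa F(q,s)>(1-s)\theta+s.\tag{13}$$

For $y\in\mathcal Y$ we have $H_0(y,p_{01})<\theta<1$, so (13) gives $H_1(y,p_{01})>\theta$. This holds for every $c>1/R(q)$, so $c_0(q)\le1/R(q)$. Taking $z=z(y)$ in (13) gives $H_0(y,z(y))>1$. Hence $c_1(q)\le1/R(q)$, and $c_{\rm cc}\le c_{\rm na}$. The reverse inequality follows from the quoted theorem and §5.3.

**General $k$, including $\theta=1$ and unknown $|S|$.** Let $K=\lceil k+k^{2/3}\rceil$, so that $|S|\le K$. Fix $\vartheta\in(0,\theta)$ and put $n'=\lfloor K^{1/\vartheta}\rfloor$. Then $\lceil(n')^\vartheta\rceil=K$, and $n'\ge n+K$ for large $n$.

Add $n'-n$ dummy items, relabel all items at random, and use the design of the quoted theorem with parameters $(n',\vartheta)$. It has at most
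$$(1+\varepsilon+o(1))\,\frac\theta\vartheta\,c_{\rm na}(\vartheta)\,k\log n$$
tests. The function $c_{\rm na}$ is an infimum of continuous functions, so $\limsup_{\vartheta\uparrow\theta}c_{\rm na}(\vartheta)\le c_{\rm na}(\theta)$. The constant can therefore be brought below any given $c>c_{\rm na}(\theta)$.

For each $j\in\{0,\dots,K\}$, treat $K-j$ of the dummies as defective. Replace the outcome of each pool containing one of them by a fresh sample from $P_1$, and run the decoder. Keep the non-dummy part of its output as a *candidate* if it has size $j$. The run with $j=|S|$ produces $S$ with probability greater than $1-\varepsilon$.

To choose among the candidates, include $\lceil k\sqrt{\log n}\rceil$ extra independent pools in the design, each containing each item independently with probability $1/(2K)$. Output the candidate with the highest likelihood on these pools.

Consider a candidate $S'$ whose size differs from $|S|$ by $r\ge1$. An extra pool misses the smaller of $S,S'$ and meets the larger with probability at least
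$$\tfrac12\big(1-e^{-r/(2K)}\big)\ge\frac r{8K}.$$
Apply Markov's inequality to the square root of the likelihood ratio. The probability that $S'$ is at least as likely as $S$ is at most
$$\Big(1-\big(1-\phi(\tfrac12)\big)\frac r{8K}\Big)^{k\sqrt{\log n}}=e^{-\Omega(r\sqrt{\log n})}.$$
There are at most two candidates for each $r$, so these probabilities sum to $o(1)$. This proves Theorem 2. $\square$

## 6. Proof of Theorem 3

Here $\theta=1$. Write $\gamma=\gamma(\alpha)$.

### 6.1 Lower bound

Let $m\le ck\log n$, where $c\max\{\beta,\gamma D\}=1-\delta$ with $\delta>0$. By Lemma 4, assume that the first stage is bounded, and let it have $m_1$ pools.

For $i\in S$, let $g_i$ and $h_i$ count the first-stage and second-stage pools that meet $S$ exactly in $\{i\}$. Split $L_i=L_i^{(1)}+L_i^{(2)}$ accordingly, and put $a_i=\max\{L_i^{(1)},0\}$.

Clearly $\sum_ih_i\le m-m_1$. Each first-stage pool contains exactly one member of $S_0$ with probability at most $\gamma(\rho)=\gamma+o(1)$. So (6) with $r=1$ gives, whp,
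$$\sum_{i\in S}g_i\le\gamma m_1+o(k\log n).$$
Also $\mathbb E\big[|L_i^{(1)}-Dg_i|\ \big|\ S\big]=O(\sqrt\Delta)=o(\log n)$. By Markov's inequality, whp
$$\sum_{i\in S}(a_i+\beta h_i)\le\gamma Dm_1+\beta(m-m_1)+o(k\log n)\le(1-\delta+o(1))\,k\log n.$$
On this event, at least $\delta k/3$ defectives satisfy $a_i+\beta h_i\le(1-\delta/2)\log n$.

Condition on $S$ and on the first-stage outcomes. The second-stage pools are now fixed, so the summands of $Z$ are independent. The $i$th summand has mean at least $e^{-a_i}\pi(h_i)$.

For each of the $\delta k/3$ defectives above, $h_i=O(\log n)$. Lemma 5, applied to $h_i$ sure events, gives $\pi(h_i)\ge e^{-\beta h_i-o(\log n)}$. So whp the conditional mean of $Z$ is at least
$$\frac{\delta k}3\,n^{-1+\delta/2-o(1)}=n^{\delta/2-o(1)}.$$
Hence $Z\to\infty$ in probability, and (3) applies.

### 6.2 Upper bound

**Case $c>1/\beta$.** This follows the two-stage scheme of [3]. Screen in stage 1. In stage 2, clean up $[n]\setminus S'$ and test each item of $S'$ individually $T=\lceil c\log n\rceil$ times. Label each item of $S'$ by the sign of its sum of $\ell(Y_t)$. By Chernoff's bound, each such label is wrong with probability at most $e^{-\beta T}=o(1/n)$.

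**Case $c>1/(\gamma D)$.** Choose $\eta>0$ with $c\gamma D>1+\eta$. In stage 1, screen, and also test $m=\lceil ck\log n\rceil$ independent uniformly random pools of size $\Gamma=\lfloor n/k\rfloor$. Using $S'$ in place of $S$, as with the pseudo-genie of [1], accept $i\in S'$ if
$$V_i:=\sum_{t:\ A_t\cap S'=\{i\}}\ell(Y_t)>(1+\eta)\log n.$$
The sum runs over the $m$ random pools only.

Condition on $S'$, with $|S'\triangle S|=o(k)$. For $i\in S'$,
$$\mathbb P\big(A_t\cap S'=\{i\}\big)=\frac\Gamma n\prod_{j=1}^{\Gamma-1}\Big(1-\frac{|S'|-1}{n-j}\Big)=\frac{\gamma+o(1)}k.$$
Given this event, the pool meets $S\setminus S'$ with probability at most $\Gamma|S\setminus S'|/(n-|S'|)=o(1)$.

For $i\in S'\setminus S$, it follows that $\mathbb Ee^{V_i}\le(1+o(1/k))^m=n^{o(1)}$. By Markov's inequality and a union bound, whp no non-defective is accepted.

For $i\in S'\cap S$, the variable $V_i$ has mean $(c\gamma D+o(1))\log n$ and variance $O(\log n)$. So whp all but $o(k)$ defectives are accepted. Stage 2 cleans up the items not accepted. $\square$

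## References

1. L. Hintze, L. Krieg, O. Scheftelowitsch, H. Zhu. Noisy linear group testing: exact thresholds and efficient algorithms. arXiv:2411.03839. Conference version: COLT 2025, PMLR 291, 2805–2821.
2. L. Baldassini, O. Johnson, M. Aldridge. The capacity of adaptive group testing. ISIT 2013. arXiv:1301.7023.
3. J. Scarlett. Noisy adaptive group testing: bounds and algorithms. *IEEE Trans. Inf. Theory*, 2019. arXiv:1803.05099.
4. J. Scarlett. An efficient algorithm for capacity-approaching noisy adaptive group testing. ISIT 2019. arXiv:1911.02764.
5. B. Teo, J. Scarlett. Noisy adaptive group testing via noisy binary search. arXiv:2106.12193.
6. M. Aldridge, O. Johnson, J. Scarlett. Group testing: an information theory perspective. *Found. Trends Commun. Inf. Theory* 15, 2019. arXiv:1902.06002.
7. J. Chen, J. Scarlett. Exact thresholds for noisy non-adaptive group testing. SODA 2025. arXiv:2401.04884.
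8. A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien, O. Scheftelowitsch. Noisy group testing via spatial coupling. arXiv:2402.02895.
9. O. Johnson. Strong converses for group testing in the finite blocklength regime. arXiv:1509.06188.
10. C. L. Chan, P. H. Che, S. Jaggi, V. Saligrama. Non-adaptive probabilistic group testing with noisy measurements: near-optimal bounds with efficient algorithms. Allerton 2011. arXiv:1107.4540.
11. S. Cai, M. Jahangoshahi, M. Bakshi, S. Jaggi. Efficient algorithms for noisy group testing. *IEEE Trans. Inf. Theory* 63, 2017.
12. S. Borade, B. Nakiboğlu, L. Zheng. Unequal error protection: an information-theoretic perspective. *IEEE Trans. Inf. Theory* 55, 2009.
13. A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, P. Loick. Optimal group testing. COLT 2020.
14. C. E. Shannon, R. G. Gallager, E. R. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels I. *Information and Control* 10, 1967.
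15. M. Aldridge. Individual testing is optimal for nonadaptive group testing in the linear regime. *IEEE Trans. Inf. Theory* 65, 2019.
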